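\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Hypergraph Properties of Low Sensitivity by Counting Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Sun disproved a conjecture of Babai by constructing, for every $k\ge3$, a $k$-uniform hypergraph property on $n$ vertices with sensitivity $O(n^{\lceil k/3\rceil})$. Their proof compares a pattern with its permuted copies, case by case. We give a short proof with a different pattern, whose position can be read off from degrees even after one bit has been flipped. A single count replaces the case analysis for all $k$. It also gives their sharper bound $O(n^{\lceil k/3\rceil-1/2})$ for $k\equiv1\pmod 3$, and both of their bounds for $k$-partite hypergraphs.
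\end{abstract}

\section{Introduction}
How small can the sensitivity of a highly symmetric Boolean function be? Tur\'an~\cite{Turan} proved that a non-trivial property of $n$-vertex graphs has sensitivity $\Omega(n)$, which is the square root of the number of variables. He asked whether a square-root bound holds for all non-constant transitive functions. Chakraborty~\cite{Chak} showed that it does not, by giving a cyclically invariant function of $N$ variables with sensitivity $\Theta(N^{1/3})$.

Properties of $k$-uniform hypergraphs have far more symmetry than the cyclic group provides. Biderman, Cuddy, Li and Song~\cite{BCLS} found such properties with sensitivity $\Theta(n^{k/2})$, and recorded Babai's conjecture that no non-trivial property does better. Li and Sun~\cite{LS} refuted this conjecture.

\medskip
\noindent\textbf{Our Results.} We give simpler proofs of the following theorems of Li and Sun. The first is their main result. Throughout, $k$ is fixed, $n$ is sufficiently large, and implied constants depend only on $k$.

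\begin{theorem}\label{thm:main}
Let $k\ge3$. Some non-trivial property $f$ of $k$-uniform hypergraphs on $n$ vertices has $s(f)=O(n^{\lceil k/3\rceil})$.
\end{theorem}

\begin{theorem}\label{thm:half}
If $k\ge4$ and $k\equiv1\pmod3$, the bound in Theorem~\ref{thm:main} can be lowered to $O(n^{\lceil k/3\rceil-1/2})$.
\end{theorem}

\begin{theorem}\label{thm:partite}
Theorems~\ref{thm:main} and~\ref{thm:half} also hold for properties of $k$-partite $k$-uniform hypergraphs with $n$ vertices in each part.
\end{theorem}

The idea is easiest to see for $k=3$. Consider a graph with eight vertices $u_a$ and eight vertices $w_b$. Each $u_a$ is adjacent to all other vertices except possibly the $w_b$. Each $w_b$ is adjacent to no vertex except possibly the $u_a$. Finally, $u_aw_b$ is an edge exactly when $a+b$ is odd. The $w_b$ then have degree $4$ and all other vertices have degree at least $7$, so the $w_b$ remain recognizable after one pair is flipped. The $u_a$ are recognizable in the same way in the complement. Hence any graph is within one flip of only $O(1)$ copies of this pattern, and the pattern prescribes only $O(n)$ pairs. It follows that the property ``the link of some vertex has this form'' has sensitivity $O(n)$. For larger $k$ we replace vertices by disjoint sets of vertices.

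\medskip
\noindent\textbf{Related Work.} The closest work is that of Li and Sun~\cite{LS}, and we know of no other proof of these theorems. Our comparison is with their arXiv preprint; we have not compared the proofs in the conference and journal versions, which state the same bounds. Their pattern consists of six blocks of vertices arranged along a path, placed in the link of a fixed set. To show that few copies of it are close together, they treat blocks of size one and larger blocks separately, and in each setting go through nested cases according to where a permutation sends the blocks. For partite hypergraphs they use another pattern, with nearly constant rows and columns, and omit its verification.

We keep their overall plan, which is to put a pattern of size about $n^{k/3}$ in the link of about $k/3$ vertices and to show that it cannot move within that link. The device in Theorem~\ref{thm:half}, repeating the pattern over $\sqrt n$ marked vertices, is also theirs. Moreover, their first cases already locate the two middle blocks by their low degree. Our contribution is a balanced pattern in which \emph{every} block has few edges or few non-edges through it. This lets one degree count do all the work, and no permutations need to be examined.

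Defining a transitive function by the copies of one partial assignment, and bounding its sensitivity as in Lemma~\ref{lem:standard}, is Chakraborty's method~\cite{Chak}. Special vertices that are identified by extreme degrees are familiar from scorpion graphs~\cite{BEL}. The proofs below use no outside results.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:uniform} proves Theorems~\ref{thm:main} and~\ref{thm:half}, and Section~\ref{sec:partite} proves Theorem~\ref{thm:partite}. Section~\ref{sec:concl} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}
For $x\in\{0,1\}^N$, write $x^i$ for $x$ with bit $i$ flipped.

\begin{definition}
For $f:\{0,1\}^N\to\{0,1\}$, let $s(f,x)$ be the number of $i$ with $f(x^i)\ne f(x)$. Let $s_0(f)$ and $s_1(f)$ be the maxima of $s(f,x)$ over $f^{-1}(0)$ and $f^{-1}(1)$. The \emph{sensitivity} of $f$ is $s(f)=\max\{s_0(f),s_1(f)\}$.
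\end{definition}

\begin{definition}
A \emph{$k$-uniform hypergraph} $x$ assigns a bit to each $k$-subset of an $n$-element vertex set. The $k$-sets with bit $1$ are its \emph{edges}, and the others are its \emph{non-edges}. A \emph{property} is a Boolean function of $x$ that is invariant under permutations of the vertices. It is \emph{non-trivial} if it is not constant.
\end{definition}

\begin{definition}
A \emph{partial assignment} $p$ specifies the values of some of the variables, and $|p|$ is their number. An input is \emph{consistent with} $p$ if it has all the specified values, and \emph{near} $p$ if it has all but at most one of them.
\end{definition}

\begin{lemma}\label{lem:standard}
Let $(p_F)$ be a family of partial assignments, and let $f(x)=1$ exactly when $x$ is consistent with some $p_F$. Then
\[
s_1(f)\le\max_F|p_F|,\qquad s_0(f)\le\max_x\,\bigl|\{F: x\text{ is near }p_F\}\bigr|.
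\]
\end{lemma}
\begin{proof}
If $x$ is consistent with $p_F$, only a variable specified by $p_F$ can be sensitive. If $f(x)=0$ and $f(x^i)=1$, choose $F$ with $x^i$ consistent with $p_F$. Then $x$ disagrees with $p_F$ at $i$ and nowhere else, so different $i$ give different $F$.
\end{proof}

\section{$k$-Uniform Hypergraph Properties}\label{sec:uniform}
Put $l=\lfloor(k+1)/3\rfloor$ and $j=k-2l$, so that $1\le l,j\le\lceil k/3\rceil$. Put $d=l+3$.

A \emph{frame} is a tuple $F=(A;U_1,\dots,U_{2d};W_1,\dots,W_{2d})$ of pairwise disjoint vertex sets with $|A|=j$ and $|U_a|=|W_b|=l$. We call the $U_a$ and $W_b$ its \emph{blocks}. For each $k$-set $S$ that contains $A$ and at least one block, define
\[
p_F(S)=\begin{cases}
1&\text{if $S$ contains some $U_a$ and no $W_b$},\\
0&\text{if $S$ contains some $W_b$ and no $U_a$},\\
(a+b)\bmod 2&\text{if $S=A\cup U_a\cup W_b$}.
\end{cases}
\]
Exactly one line applies, because $k=j+2l$. All other $k$-sets are left unspecified. A specified set consists of $A$, a block and $l$ more vertices, so $|p_F|\le4dn^l$.

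\begin{lemma}\label{lem:degree}
Let $x$ be near $p_F$, and let $T$ be an $l$-set disjoint from $A$.
\begin{enumerate}
\item[(i)] $T$ is one of the $W_b$ if and only if at most $d+1$ edges of $x$ contain $A\cup T$.
\item[(ii)] $T$ is one of the $U_a$ if and only if at most $d+1$ non-edges of $x$ contain $A\cup T$.
\end{enumerate}
In particular, $x$ and $A$ determine $F$ up to $c=((2d)!)^2$ orderings of its blocks.
\end{lemma}
\begin{proof}
If $T=W_b$, then $p_F$ specifies every $k$-set containing $A\cup T$. Exactly $d$ of these get the value $1$, namely the sets $A\cup U_a\cup W_b$ with $a+b$ odd. So at most $d+1$ of them are edges of $x$.

Suppose $T$ is none of the $W_b$. It meets at most $l$ of the $U_a$, so it misses at least $2d-l=d+3$ of them. For each $U_a$ that it misses, $A\cup T\cup U_a$ is a $k$-set containing no $W_b$, since such a $W_b$ would have to equal $T$. These sets are distinct and get the value $1$, so at least $d+2$ of them are edges of $x$.

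This proves (i). Exchanging $U$ with $W$, $1$ with $0$, and odd with even proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(x)=1$ exactly when $x$ is consistent with $p_F$ for some frame $F$. Vertex permutations map frames to frames, so $f$ is a property. It is $1$ on every completion of a $p_F$ and $0$ on the empty hypergraph. There are at most $n^j$ choices of $A$, so by Lemma~\ref{lem:degree} any input is near $p_F$ for at most $cn^j$ frames $F$. Lemma~\ref{lem:standard} gives
\[
s(f)\le\max\{4dn^l,\;cn^j\}=O(n^{\lceil k/3\rceil}).\qedhere
\]
\end{proof}

When $k\equiv1\pmod3$, the two terms have orders $n^l$ and $n^{l+1}$. Following Li and Sun, we balance them by letting one vertex of $A$ range over a set of size about $\sqrt n$.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Here $k=3l+1$ and $j=l+1$. Put $t=\lceil\sqrt n\,\rceil$. A \emph{wide frame} $E$ consists of an $l$-set $B$, a $t$-set $Z$, and blocks $U_1,\dots,U_{2d},W_1,\dots,W_{2d}$ of size $l$, all pairwise disjoint. Each $z\in Z$ gives a frame $F_z$ with these blocks and with $A=B\cup\{z\}$. Each vertex $v$ outside $B$ and the blocks has three \emph{test sets}
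\[
B\cup\{v\}\cup U_a\cup W_1,\qquad a\in\{2,4,6\}.
\]
Let $q_E$ specify everything that the $p_{F_z}$ specify for $z\in Z$, and also give the value $0$ to the test sets of every $v\notin Z$. These requirements are compatible: a value $p_{F_z}(S)$ depends only on which blocks $S$ contains, and the added sets are disjoint from $Z$. Note that the test sets of each $v\in Z$ get the value $1$ from $p_{F_v}$.

Let $f(x)=1$ exactly when $x$ is consistent with some $q_E$. As before, $f$ is a non-trivial property, and
\[
s_1(f)\le\max_E|q_E|\le4dtn^l+3n=O(n^{l+1/2}).
\]

Fix $x$, and consider the wide frames $E$ for which $x$ is near $q_E$. Suppose we know $B$ and one vertex $z\in Z$. Since $x$ is near $p_{F_z}$, Lemma~\ref{lem:degree} leaves at most $c$ choices for the ordered blocks. Once they are chosen, $Z$ is determined: it consists of the vertices at least two of whose test sets are edges of $x$. There are at most $n^{l+1}$ pairs $(B,z)$, and each $E$ arises from $t$ of them. By Lemma~\ref{lem:standard},
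\[
s_0(f)\le cn^{l+1}/t=O(n^{l+1/2}).
\]
Finally, $l+1/2=\lceil k/3\rceil-1/2$.
\end{proof}

\section{$k$-Partite $k$-Uniform Hypergraph Properties}\label{sec:partite}
Now the vertices form disjoint parts $V_1,\dots,V_k$ of size $n$. A set has \emph{type} $I\subseteq\{1,\dots,k\}$ if it consists of one vertex from each $V_i$ with $i\in I$. The variables are the $n^k$ sets of type $\{1,\dots,k\}$, and a property must be invariant under permutations within each part.

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Use only frames in which the $U_a$ have type $\{1,\dots,l\}$, the $W_b$ have type $\{l+1,\dots,2l\}$, and $A$ has type $\{2l+1,\dots,k\}$. This family is invariant under permutations within the parts. Define $p_F$ on the variables by the same formula.

In Lemma~\ref{lem:degree}, let $T$ have the type of the $W_b$ in (i) and the type of the $U_a$ in (ii). Then all the sets $A\cup U_a\cup W_b$, $A\cup T\cup U_a$ in (i), and $A\cup T\cup W_b$ in (ii) are variables, so the proof is unchanged. We still have $|p_F|\le4dn^l$ and $n^j$ choices of $A$. The proof of Theorem~\ref{thm:main} therefore applies.

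For $k=3l+1$, let $B$ have type $\{2l+1,\dots,3l\}$, let $Z\subseteq V_k$, and use test sets only for $v\in V_k$. All test sets are then variables, and there are $n^{l+1}$ pairs $(B,z)$. The proof of Theorem~\ref{thm:half} therefore applies as well.
\end{proof}

\section{Conclusion}\label{sec:concl}
One degree count gives all of the hypergraph upper bounds of Li and Sun. Like their examples, ours are minterm-transitive: each is generated by the images of a single partial assignment under a transitive group. Chakraborty~\cite{Chak} proved that non-constant functions of this kind on $N$ variables have sensitivity $\Omega(N^{1/3})$, so Theorem~\ref{thm:main} is optimal within this class when $3$ divides $k$.

Li and Sun conjectured that, for every $k\ge3$, the least sensitivity of a non-trivial $k$-uniform hypergraph property is $\Theta(n^{k/3})$. Our argument does not improve their exponents, and it settles neither direction of that conjecture.

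\end{document}
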